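\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{remark}{Remark}[section]

\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bn{\mathbf{n}}
\def\bbf{\mathbf{f}}
\def\bH{\mathbf{H}}
\def\bV{\mathbf{V}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\tp{\widetilde{p}}
\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\eps{\epsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Sharp Stability and Error Analysis of Decoupled Finite Element
Methods for Swelling Dynamics of Polymer Gels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the method of Feng and He for a displacement-pressure
model of polymer gels, in which each time step consists of one Stokes
problem and one diffusion problem. The method is known to be first order
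in the time step $\tau$ if the solution is smooth and $\tau=O(h^2)$. We
determine when this mesh constraint is needed. The method is
unconditionally stable if and only if the square of the discrete inf-sup
constant is at least $1-2\nu$, where $\nu$ is Poisson's ratio. Below this
threshold, $\tau=O(h^2)$ is necessary. The optimal error estimates are
extended to all time steps up to any fixed fraction of the stability limit.
Changing one coefficient in the diffusion problem removes the constraint
for every material. We then prove that the error has an expansion in powers
of $\tau$ to every order, although the two subproblems do not commute and
the data are only assumed to have finite energy. As a result, extrapolation
from $k$ independent runs has temporal error at most $(C\tau/t)^k$ times
the norm of the data, on every Lipschitz polyhedron, with $C$ independent
of $k$, $\tau$, $h$, $t$ and the material constants. Explicit thresholds
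are obtained for rectangular grids, and the optimal spatial order is
obtained for arbitrary initial data on graded meshes of a polygon.
\end{abstract}

\section{Introduction}\label{sec-1}

A polymer gel is an elastic network filled with a solvent. Under a load the
network deforms, and the solvent seeps through it until the pressure is
uniform. In the model of Yamaue and Doi \cite{YD}, the displacement $\bu$
and the pressure $p$ in a domain $\Omega\subset\R^d$, $d=2,3$, satisfy
\[
\alpha\nabla\Div\bu+\beta\Delta\bu=\nabla p,\qquad \Div\bu_t=\kappa\Delta p .
\]
Here $\kappa>0$ is the permeability, $\alpha=K+G/3$ and $\beta=G$, where
$K,G>0$ are the bulk and shear moduli. In terms of Poisson's ratio $\nu$,
\begin{equation}\label{poisson}
\beta/\alpha=1-2\nu\in(0,3).
\end{equation}
This is Biot's consolidation model with zero storage coefficient. Feng and
He \cite{FH} introduced the unknowns $q=\Div\bu$ and $\tp=p-\alpha q$ and
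analyzed the weak problem
\begin{alignat}{2}
\beta(\nabla\bu,\nabla\bv)-(\tp,\Div\bv)&=\langle\bbf,\bv\rangle,
\quad \Div\bu=q &&\qquad\forall\bv\in\bH^1(\Omega),\label{stokes}\\
(q_t,\psi)+\kappa(\nabla p,\nabla\psi)&=0,\quad q(0)=q_0:=\Div\bu_0
&&\qquad\forall\psi\in H^1(\Omega),\label{diff}
\end{alignat}
with a time-independent load $\bbf$. Its natural boundary conditions are
$\beta\partial_{\bn}\bu-\tp\,\bn=\bbf$ and $\partial_{\bn}p=0$. We take
\eqref{stokes}--\eqref{diff} as the definition of the model.

Their time-stepping scheme is the case $\sigma=\alpha$ of the following
procedure. Given $q^n$, solve the Stokes problem \eqref{stokes} to obtain
$\bu^n$ and $p^n$. Then solve the diffusion problem
\begin{equation}\label{step}
\frac{q^{n+1}-q^n}{\tau}=\kappa\Delta\pi^{n+1},\qquad
\partial_{\bn}\pi^{n+1}=0,\qquad \pi^{n+1}:=p^n+\sigma(q^{n+1}-q^n).
\end{equation}
The main theorem of \cite[Section 4.3]{FH} concerns Taylor--Hood elements
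on quasi-uniform meshes. It gives the error $O(h^2+\tau)$ for $\nabla\bu$
and $q$, and $O(h+\tau)$ for $\nabla p$, under the constraint
$\tau=O(h^2)$. It assumes regularity of the solution up to $t=0$ and up to
the corners of $\Omega$. Its constants contain $e^{T/2}$, where $T$ is the
final time, and norms of the semi-discrete solution.

The same mesh constraint appears in the extension of the method to
poroelasticity \cite{FGL}. Other splittings of Biot's model avoid it; see
\cite{CGLM,HGR} for first order schemes that start with a coupled step.
Second order non-iterative schemes are given in \cite{Lee,ZZCS}, in
\cite{ZZCS} under sufficient conditions that link the Lam\'e parameters to
the inf-sup constant. The semi-explicit schemes of higher order in
\cite{AMU} (see also \cite{ACY}) need a weak coupling condition, which
excludes zero storage, while the iterative schemes of \cite{AMU} need an
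inner iteration. These error estimates assume a smooth solution. For the
coupled implicit Euler method, the behavior for small and large times is
studied in \cite{MTL}, and quasi-optimality without extra regularity is
proved in \cite{KZ}.

We ask whether the scheme \eqref{step} converges optimally for all time
steps, all materials and all data. Let $\lambda_h^{-1/2}$ be the discrete
inf-sup constant, defined in \eqref{infsup}. The answer has three parts.

First, the original scheme is stable for all $\tau$ if and only if
$(1-2\nu)\lambda_h\le1$. If $(1-2\nu)\lambda_h$ stays above a fixed number
greater than $1$, its stability limit on quasi-uniform meshes is of exact
order $h^2$ (Theorem \ref{thm-stab}). So the constraint cannot be removed
when $\nu<0$. On uniform rectangular grids of a box it is unnecessary as
soon as $\nu\ge5/74$ for $d=2$ and $\nu\ge5/58$ for $d=3$ (Theorem
\ref{thm-box}).

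Second, the error estimates of \cite{FH} hold up to any fixed fraction of
the stability limit, with no exponential factor (Theorem \ref{thm-smooth}).

Third, with $\sigma=\alpha+\beta\lambda_h$ there is no restriction on the
time step, the material or the data, and every order in time is available.
Let $U_h^{n,k}$ be the Richardson extrapolation at $t_n=n\tau$ of the runs
with steps $\tau,\tau/2,\dots,\tau/k$. Our main result, Theorem
\ref{thm-main}, states that in the energy norm
\begin{equation}\label{intro-main}
\|U(t_n)-U_h^{n,k}\|_{\cE}\le C\cA_h(t_n)+\Bigl(\frac{C\tau}{t_n}\Bigr)^k\cN
\qquad\text{for all }n,k\ge1 .
\end{equation}
Here $U=(\bu,p,q)$, $\cA_h$ is a projection error of $U$, $\cN$ is the
energy norm of the data, and $C$ depends only on an upper bound for
$\lambda_h$. The estimate also holds for the original scheme above its
threshold. To our knowledge, no non-iterative decoupled method for this
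model was previously known to reach arbitrary order without a mesh
constraint, even for smooth solutions.

Several of our tools are classical. The stability criterion for two-level
schemes is Samarskii's \cite{Sam}; it is applied to poroelasticity in
\cite{KV}. Stabilization by an implicit Laplacian goes back to Douglas and
Dupont \cite{DD}. It is combined with extrapolation to second order in
\cite{DE}, and unconditionally stable implicit-explicit multistep methods
up to order five are constructed in \cite{RSSZ}. The treatment of
nonsmooth data and the contour integrals follow \cite{Th,LST}. The
observation behind \eqref{intro-main} is that \eqref{step} perturbs the
\emph{inverse} of the generator by $\tau$ times a bounded operator. For
this reason no commutators, and hence no regularity or compatibility
conditions, enter the error expansion.

The rest of the paper has four sections. Section \ref{sec-2} reduces the
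model to one self-adjoint evolution equation. Section \ref{sec-3} estimates
the spatial error. Section \ref{sec-4} contains the stability and
convergence theorems for the fully discrete methods. Section \ref{sec-5}
makes the results explicit for two families of meshes.

\section{PDE analysis for problem \eqref{stokes}--\eqref{diff}}\label{sec-2}

Let $\Omega$ be a bounded connected Lipschitz polygon or polyhedron. We
write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $L^2_0$ for the functions of mean zero. Displacements
are taken modulo constant vectors. The data are $\bu_0\in\bH^1(\Omega)$
and $\bbf\in\bH^{-1/2}(\partial\Omega)$, with $\bbf$ vanishing on
constants. Only $q_0=\Div\bu_0$ enters the problem, and $\bu(0)$, $p(0)$
denote the solution of \eqref{stokes} with $q=q_0$. Set
\[
\|\bbf\|_*:=\sup_{\bv}\frac{\langle\bbf,\bv\rangle}{\|\nabla\bv\|},\qquad
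\cN:=\alpha^{1/2}\|q_0\|+\alpha^{-1/2}\|\bbf\|_* .
\]
For a triple $U=(\bu,p,q)$ we put $\tp=p-\alpha q$ and
\[
\|U\|_{\cE}:=\beta^{1/2}\|\nabla\bu\|+\alpha^{1/2}\|q\|+\alpha^{-1/2}\|p\|.
\]
The bound $\beta\le3\alpha$ from \eqref{poisson} is used without comment.

For $\phi\in L^2(\Omega)$ define $\bw(\phi)$ and $\bw_{\bbf}$ by
\begin{equation}\label{defw}
(\nabla\bw(\phi),\nabla\bv)=(\phi,\Div\bv),\qquad
(\nabla\bw_{\bbf},\nabla\bv)=\langle\bbf,\bv\rangle
\qquad\forall\bv\in\bH^1(\Omega),
\end{equation}
and let $S\phi:=\Div\bw(\phi)$.

\begin{lemma}\label{lem-S}
The operator $S$ is self-adjoint on $L^2(\Omega)$, $S1=d$, and $1\le S\le d$.
\end{lemma}

\begin{proof}
We have $(S\phi,\chi)=(\nabla\bw(\phi),\nabla\bw(\chi))$, $\bw(1)=x$, and
\begin{equation}\label{sup}
(S\phi,\phi)^{1/2}=\sup_{\bv}\frac{(\phi,\Div\bv)}{\|\nabla\bv\|}.
\end{equation}
The upper bound follows from $|\Div\bv|^2\le d|\nabla\bv|^2$. For the
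lower bound, extend $\phi$ by zero and let $\bv$ be the gradient of its
Newtonian potential. Then $\Div\bv=\phi$, and
$\|\nabla\bv\|_{L^2(\R^d)}=\|\phi\|$ by Plancherel's theorem.
\end{proof}

Problem \eqref{stokes} is therefore equivalent to
\begin{equation}\label{reduce}
\beta\bu=\bw(\tp)+\bw_{\bbf},\qquad p=Bq+g,
\end{equation}
where $B:=\alpha+\beta S^{-1}$ and $g:=-S^{-1}\Div\bw_{\bbf}$. The operator
$B$ preserves both the constants and $L^2_0$. Hence there is exactly one
solution $U_\infty$ of \eqref{stokes} for which $p_\infty$ is constant and
$(q_\infty,1)=(q_0,1)$. For $y\in L^2_0$ let $U[y]:=(\bw(S^{-1}y),By,y)$.
This is the solution of \eqref{stokes} with $\bbf=0$ and $q=y$.

Let $A$ be the operator $-\kappa\Delta$ on $L^2_0$ with the Neumann
condition, and let $L:=AB$. Since $L^{-1}=B^{-1}A^{-1}$ is bounded,
symmetric and positive for the inner product $(B\cdot,\cdot)$, the operator
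$L$ is self-adjoint and positive definite for it. Write
$|y|:=(By,y)^{1/2}$.

\begin{lemma}\label{lem-pde}
The solution of \eqref{stokes}--\eqref{diff} is $U(t)=U_\infty+U[y(t)]$,
where $y(t)=e^{-tL}y_0$ and $y_0=q_0-q_\infty$. Moreover, $|y_0|\le C\cN$
with an absolute constant $C$, and
\begin{equation}\label{smoothing}
\Bigl|L\int_0^ty\,ds\Bigr|+t|Ly(t)|+t^2|Ly_t(t)|\le3\min\{|y_0|,\,t|Ly_0|\}.
\end{equation}
Here $|Ly_0|=|q_t(0)|$ is infinite if $y_0$ is not in the domain of $L$.
\end{lemma}

\begin{proof}
Equation \eqref{diff} conserves $(q,1)$. So $y=q-q_\infty\in L^2_0$ and
$p-p_\infty=By$, and \eqref{diff} reads $y_t+Ly=0$. Since $By_0$ is the
mean-free part of $Bq_0+g$, we have
$|y_0|\le\alpha^{-1/2}\|Bq_0+g\|\le C\cN$. Finally, $1-e^{-x}$, $xe^{-x}$
and $x^2e^{-x}$ are at most $\min\{1,x\}$ for $x\ge0$, so
\eqref{smoothing} follows from the spectral theorem.
\end{proof}

The next lemma is needed only for the necessity of the mesh constraint and
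for graded meshes. It uses the shift theorem for Lipschitz domains
\cite{Sav,FMM}: if $0\le s<1/2$, $\ell\in(H^{1-s}(\Omega))'$ and
$(\nabla w,\nabla v)=\ell(v)$ for all $v\in H^1(\Omega)$, then
\begin{equation}\label{shift}
\|\nabla w\|_{H^s}\le C(\Omega,s)\|\ell\|_{(H^{1-s})'} .
\end{equation}

\begin{lemma}\label{lem-shift}
For each $\mu_0<1$ there are $s\in(0,1/4]$ and $C$, depending only on
$\Omega$ and $\mu_0$, such that
\[
\|\nabla\bw(\phi)\|_{H^s}+\|(S-\mu)^{-1}\phi\|_{H^s}\le C\|\phi\|_{H^s}
\qquad\forall\phi\in H^s(\Omega),\ \mu\le\mu_0 .
\]
\end{lemma}

\begin{proof}
For $s<1/2$, differentiation maps $H^{1-s}$ into $(H^s)'$. So
\eqref{shift} gives the first bound, and $S$ is bounded on $H^{1/4}$. Norm
$H^s$ by interpolation between $L^2$ and $H^{1/4}$. By Lemma \ref{lem-S},
the norm of $d-S$ on $H^s$ is at most $(d-1)^{1-4s}C^{4s}$, which is less
than $d-\mu_0$ for small $s>0$. A Neumann series now inverts
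$S-\mu=(d-\mu)-(d-S)$.
\end{proof}

\section{Semi-discrete finite element methods in space}\label{sec-3}

\subsection{Formulation and solvability}\label{sec-3.1}

Let $(\bV_h,W_h)$ be the Taylor--Hood pair, $P_2$--$P_1$ or $Q_2$--$Q_1$,
on a conforming shape-regular mesh whose elements have diameter at most
$h$. No boundary conditions are imposed on the spaces, and the mesh need
not be quasi-uniform. Define $\lambda_h$ by
\begin{equation}\label{infsup}
\lambda_h^{-1/2}:=\inf_{\phi_h\in W_h}\sup_{\bv_h\in\bV_h}
\frac{(\phi_h,\Div\bv_h)}{\|\phi_h\|\,\|\nabla\bv_h\|}.
\end{equation}
As in \cite{FH}, we assume inf-sup stability, that is,
$\lambda_h\le\Lambda$ for a fixed $\Lambda$; see \cite{BBF}. Unless stated
otherwise, $C$ depends only on $\Lambda$. Let $P_h$ be the $L^2$ projection
onto $W_h$, and let $R_h$ be the elliptic projection onto $W_h$ that
preserves means.

We call $U_h=(\bu_h,p_h,q_h)\in\bV_h\times W_h\times W_h$ a
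\emph{discrete state} if
\begin{equation}\label{dstokes}
\beta(\nabla\bu_h,\nabla\bv_h)-(\tp_h,\Div\bv_h)=\langle\bbf,\bv_h\rangle,
\qquad(\Div\bu_h,\phi_h)=(q_h,\phi_h)
\end{equation}
for all $(\bv_h,\phi_h)\in\bV_h\times W_h$. The semi-discrete solution
$U_h(t)$ is the family of discrete states with
\begin{equation}\label{semi}
(q_{h,t},\psi_h)+\kappa(\nabla p_h,\nabla\psi_h)=0\quad\forall\psi_h\in W_h,
\qquad q_h(0)=P_hq_0 .
\end{equation}

Define $\bw_h(\phi)\in\bV_h$ by restricting \eqref{defw} to $\bV_h$. On
$W_h$ put $S_h:=P_h\Div\bw_h$ and $B_h:=\alpha+\beta S_h^{-1}$. Formula
\eqref{sup} holds for $S_h$ with the supremum taken over $\bV_h$. Thus
$(S_h\phi,\phi)\le(S\phi,\phi)$, the largest eigenvalue $d$ of $S_h$ is
attained by the constants, and the smallest eigenvalue $1/\lambda_h$ is
attained in $H_h:=W_h\cap L^2_0$. In particular, the inf-sup constant
$\beta_0$ of \cite{FH} satisfies $\lambda_h\le\beta_0^{-2}$, and
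\[
\alpha\le B_h\le\alpha+\beta\lambda_h\le(1+3\Lambda)\alpha .
\]
Define $A_h$ on $H_h$ by $(A_h\phi,\psi)=\kappa(\nabla\phi,\nabla\psi)$,
and set
\[
L_h:=A_hB_h,\qquad |y|_h^2:=(B_hy,y),\qquad \|y\|_{-1}^2:=(A_h^{-1}y,y).
\]
Then $L_h$ is self-adjoint and positive definite on $(H_h,|\cdot|_h)$.

As in \eqref{reduce}, a discrete state is an affine function of $q_h$, with
$p_h=B_hq_h+g_h$ and $\|g_h\|\le C\|\bbf\|_*$. For two discrete states,
\eqref{dstokes} gives
$\beta\|\nabla(\bu_h-\bu_h')\|^2+\alpha\|q_h-q_h'\|^2=|q_h-q_h'|_h^2$. Hence
\begin{equation}\label{states}
\|U_h-U_h'\|_{\cE}\le C|q_h-q_h'|_h .
\end{equation}
Testing \eqref{stokes} and \eqref{dstokes} with the vector field $x$, as in
\cite{FH}, shows that $p_h$ has mean $p_\infty$ whenever
$(q_h,1)=(q_0,1)$. Let $q_{h,\infty}\in W_h$ have the mean of $q_0$ and
constant pressure, and let $y_h:=q_h-q_{h,\infty}$. The proof of Lemma
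\ref{lem-pde} gives
\begin{equation}\label{semisol}
y_h(t)=e^{-tL_h}y_h(0),\qquad p_h=p_\infty-A_h^{-1}y_{h,t},\qquad
|y_h(0)|_h\le C\cN .
\end{equation}

\subsection{Convergence analysis}\label{sec-3.2}

We measure the projection error of a triple $U$ by the seminorm
\begin{align*}
\cD_h(U):={}&\beta^{1/2}\inf_{\bv_h\in\bV_h}\|\nabla(\bu-\bv_h)\|
+\beta^{-1/2}\|\tp-P_h\tp\|\\
&+\alpha^{1/2}\|q-P_hq\|+\alpha^{-1/2}\|p-R_hp\|,
\end{align*}
and we define
\begin{align*}
\cA_h(t)&:=\frac1t\sup_{0<s\le t}\Bigl[\cD_h\Bigl(\int_0^sU\Bigr)
+s\,\cD_h(U(s))+s^2\,\cD_h(U_t(s))\Bigr],\\
\eta_h&:=\sup\{\cD_h(U[y]):|Ly|\le1\}.
\end{align*}
By Lemma \ref{lem-pde}, for all data,
\begin{equation}\label{Abound}
\cA_h(t)\le2\cD_h(U_\infty)
+C\eta_h\min\bigl\{t^{-1}\cN,\ \alpha^{1/2}\|q_t(0)\|\bigr\}.
\end{equation}
The set $\{U[y]:|Ly|\le1\}$ is precompact in $\bH^1\times H^1\times L^2$.
So both $\eta_h$ and $\cD_h(U_\infty)$ tend to zero with $h$.

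\begin{lemma}\label{lem-proj}
Let $U^*(t)$ be the discrete state with $q^*=P_hq(t)$, and let
$r:=B_h^{-1}(p^*-R_hp)\in H_h$. Then
\[
\|U-U^*\|_{\cE}+|r|_h\le C\cD_h(U),\quad |r_t|_h\le C\cD_h(U_t),\quad
\Bigl|\int_0^tr\Bigr|_h\le C\cD_h\Bigl(\int_0^tU\Bigr).
\]
\end{lemma}

\begin{proof}
The pair $(\bu^*,\tp^*)$ is the Stokes projection of $(\bu,\tp)$. Use the
norms $\beta^{1/2}\|\nabla\cdot\|$ and $\beta^{-1/2}\|\cdot\|$ on the two
components. The continuity, coercivity and inf-sup constants are then
controlled by $\Lambda$, so Brezzi's theorem \cite{BBF} bounds the error of
this projection by $C$ times the best approximation error. The first
estimate follows because
\[
p^*-R_hp=(\tp^*-\tp)+\alpha(P_hq-q)+(p-R_hp)
\]
and $|B_h^{-1}\phi|_h\le\alpha^{-1/2}\|\phi\|$. The projections are linear
and independent of $t$, which gives the other two estimates.
\end{proof}

\begin{theorem}\label{thm-semi}
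For all data and all $t>0$,
\[
\|U(t)-U_h(t)\|_{\cE}+\sqrt{\kappa t}\,\|\nabla(R_hp-p_h)(t)\|\le C\cA_h(t).
\]
\end{theorem}

\begin{proof}
Restricting \eqref{diff} to $W_h$ gives
\begin{equation}\label{exact}
P_hq_t+A_h(R_hp-p_\infty)=0 .
\end{equation}
Let $e:=P_hq-q_h$. Then $R_hp-p_h=B_h(e-r)$, so $e_t+L_h(e-r)=0$ and
$e(0)=0$. With $E(t):=e^{-tL_h}$ we get
$e(t)=\int_0^tL_hE(t-s)r(s)\,ds$. Put $\widetilde r(s):=\int_0^sr$, split
the integral at $t/2$, and integrate each part by parts:
\begin{align*}
(e-r)(t)={}&L_hE(t/2)\widetilde r(t/2)-E(t/2)r(t/2)\\
&-\int_0^{t/2}L_h^2E(t-s)\widetilde r(s)\,ds-\int_{t/2}^tE(t-s)r_t(s)\,ds .
\end{align*}
By Lemma \ref{lem-proj},
$|\widetilde r(s)|_h+s|r(s)|_h+s^2|r_t(s)|_h\le Ct\cA_h(t)$ for $s\le t$.
Also $L_h^aE(s)$ has norm at most $Cs^{-a}$ for $0\le a\le5/2$. Therefore
\[
|L_h^a(e-r)(t)|_h\le Ct^{-a}\cA_h(t),\qquad a=0,\ 1/2 .
\]
The case $a=0$, together with \eqref{states} and Lemma \ref{lem-proj},
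bounds the first term. The case $a=1/2$ bounds the second, because
$|L_h^{1/2}y|_h^2=\kappa\|\nabla B_hy\|^2$.
\end{proof}

\section{Fully discrete finite element methods}\label{sec-4}

\subsection{Formulation of the methods}\label{sec-4.1}

Fix $\sigma>0$ and $\tau>0$. Write $t_n=n\tau$ and
$d_tq^{n+1}=(q^{n+1}-q^n)/\tau$.

\medskip
{\bf Algorithm A:}
\begin{itemize}
\item[(i)] Set $q_h^0=P_hq_0$.
\item[(ii)] For $n\ge0$ perform two steps.

{\em Step 1:} Solve \eqref{dstokes} with $q_h=q_h^n$ to obtain
$U_h^n=(\bu_h^n,p_h^n,q_h^n)$.

{\em Step 2:} With $\pi_h^{n+1}:=p_h^n+\sigma(q_h^{n+1}-q_h^n)$, find
$q_h^{n+1}\in W_h$ such that
\[
(d_tq_h^{n+1},\psi_h)+\kappa(\nabla\pi_h^{n+1},\nabla\psi_h)=0
\qquad\forall\psi_h\in W_h .
\]
\end{itemize}

{\bf Algorithm B (order $k\ge1$):}
\begin{itemize}
\item[(i)] For $j=1,\dots,k$ run Algorithm A with step $\tau/j$, and call
the results $U_h^m(\tau/j)$ and $\pi_h^m(\tau/j)$.
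\item[(ii)] With $c_j:=(-1)^{k-j}j^k/(j!\,(k-j)!)$, set
\[
U_h^{n,k}:=\sum_{j=1}^kc_jU_h^{jn}(\tau/j),\qquad
\pi_h^{n,k}:=\sum_{j=1}^kc_j\pi_h^{jn}(\tau/j).
\]
\end{itemize}

The sum $k!\sum_jc_jj^{-m}$ is the $k$th forward difference of $x^{k-m}$ at
zero when $m<k$. Hence
\begin{equation}\label{weights}
\sum_jc_j=1,\qquad\sum_jc_jj^{-m}=0\quad(1\le m<k),\qquad
\sum_j|c_j|j^{-k}\le\frac{2^k}{k!}.
\end{equation}

\begin{remark}
(a) For $\sigma=\alpha$, Algorithm A is Algorithm 2 of \cite{FH}. It is
also Algorithm 1 of \cite{FH}, where the Stokes solution computed from
$q_h^n$ carries the index $n+1$. The cost of a step does not depend on
$\sigma$.

(b) For $k=1$, Algorithm B is Algorithm A. The $k$ runs are independent,
and none of them needs a coupled starting step.
\end{remark}

\subsection{Stability analysis}\label{sec-4.2}

Algorithm A conserves $(q_h^n,1)$. In terms of
$y^n:=q_h^n-q_{h,\infty}\in H_h$ it reads
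\begin{equation}\label{opform}
(A_h^{-1}+\sigma\tau)\,d_ty^{n+1}+B_hy^n=0,\qquad
\pi_h^{n+1}=p_\infty-A_h^{-1}d_ty^{n+1}.
\end{equation}
Thus $y^n=M^ny^0$, where
\begin{equation}\label{defM}
M:=I-\tau(X+\tau Y)^{-1},\qquad X:=L_h^{-1},\qquad Y:=\sigma B_h^{-1}.
\end{equation}
The operators $X$ and $Y$ are self-adjoint and positive definite on
$(H_h,|\cdot|_h)$, and $Y\le\sigma/\alpha$. So $M$ is self-adjoint, its
eigenvalues are less than $1$, and the smallest is $1-\theta(\tau)$, where
\begin{equation}\label{theta}
\theta(\tau):=\max_{0\ne y\in H_h}
\frac{\tau|y|_h^2}{\|y\|_{-1}^2+\sigma\tau\|y\|^2}
<\frac{\alpha+\beta\lambda_h}{\sigma}.
\end{equation}
The function $\theta$ is continuous and increasing. Define
$\tau_*:=\sup\{\tau:\theta(\tau)\le2\}\in(0,\infty]$. Then
\begin{equation}\label{crit}
\tau\le\tau_*\quad\Longleftrightarrow\quad
\tau\bigl((B_h-2\sigma)y,y\bigr)\le2\|y\|_{-1}^2\quad\forall y\in H_h .
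\end{equation}

To find the size of $\tau_*$, we show that an unstable direction, when
there is one, can be chosen to oscillate on the scale of the mesh.

\begin{lemma}\label{lem-osc}
We have $\liminf_{h\to0}\lambda_h\ge1$. Moreover, let $0<\delta<1$ and
$\alpha\le(1-\delta)\beta\lambda_h$. If $h\le h_0$, there is a nonzero
$y\in H_h$ with
\begin{equation}\label{osc}
\bigl((S_h^{-1}-\alpha/\beta)y,y\bigr)\ge\frac\delta4\|y\|^2,\qquad
\kappa\|y\|_{-1}^2\le Ch^2\|y\|^2 .
\end{equation}
Here $h_0$ and $C$ depend only on $\delta$, $\Omega$ and the shape
regularity.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ and $0\ne\psi_0\in C_0^\infty(\R^d)$. For a large number
$R$ let $\psi(x)=\psi_0((x-x_0)/(Rh))$, which is supported in $\Omega$ for
small $h$. Integration by parts gives $\bw(\Delta\psi)=\nabla\psi$, so
$S\Delta\psi=\Delta\psi$. The function $y:=P_h\Delta\psi\in H_h$ satisfies
$\|y-\Delta\psi\|\le CR^{-1}\|\Delta\psi\|$. Therefore
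\[
(S_hy,y)\le(Sy,y)=\|y\|^2+\bigl((S-1)(y-\Delta\psi),y-\Delta\psi\bigr)
\le(1+CR^{-2})\|y\|^2 .
\]
By the Schwarz inequality, $(S_h^{-1}y,y)\ge(1+CR^{-2})^{-1}\|y\|^2$. This
proves the first assertion. We also have
\[
\sqrt\kappa\,\|y\|_{-1}
=\sup_{\phi_h\in H_h}\frac{(\Delta\psi,\phi_h)}{\|\nabla\phi_h\|}
\le\|\nabla\psi\|\le CRh\|y\|.
\]
If $\lambda_h<1+\delta/2$, then $\alpha/\beta\le1-\delta/2$, and this $y$
satisfies \eqref{osc} once $R$ is fixed large enough.

Suppose now that $\lambda_h\ge1+\delta/2$. Let $\mu=1/\lambda_h$, and
choose $\phi\in H_h$ with $S_h\phi=\mu\phi$ and $\|\phi\|=1$. Take $s$ from
Lemma \ref{lem-shift} with $\mu_0=(1+\delta/2)^{-1}$. For $\xi\in H^s$ put
$\chi=(S-\mu)^{-1}\xi$. Since $\mu(\phi,\chi)=(\phi,S_hP_h\chi)$,
\begin{align*}
|(\phi,\xi)|&=\bigl|\bigl(\phi,\Div(\bw(\chi)-\bw_h(P_h\chi))\bigr)\bigr|\\
&\le\sqrt d\,\|\nabla(\bw(\chi)-\bw_h(\chi))\|+d\,\|\chi-P_h\chi\|
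\le Ch^s\|\xi\|_{H^s}.
\end{align*}
The last step uses C\'ea's lemma and Lemma \ref{lem-shift}. Let $\phi_0$ be
the orthogonal projection of $\phi$ onto the eigenfunctions of $A_h$ with
eigenvalue at most $\kappa(Rh)^{-2}$. Poincar\'e's inequality and
interpolation give $\|\phi_0\|_{H^s}\le C(Rh)^{-s}\|\phi_0\|$. Taking
$\xi=\phi_0$ yields $\|\phi_0\|\le CR^{-s}$. Fix $R$ so that
$\|\phi_0\|^2\le\delta/4$, and let $y=\phi-\phi_0$. Then $0<\|y\|\le1$,
$\kappa\|y\|_{-1}^2\le(Rh)^2\|y\|^2$, and
\[
(S_h^{-1}y,y)=\lambda_h(1-2\|\phi_0\|^2)+(S_h^{-1}\phi_0,\phi_0)
\ge\lambda_h(1-\delta/2).
\]
Since $\alpha/\beta\le(1-\delta)\lambda_h$, \eqref{osc} follows.
\end{proof}

\begin{theorem}\label{thm-stab}
The iterates of Algorithm A are bounded for all data if and only if
$\tau\le\tau_*$, and $\tau_*=\infty$ if and only if
$2\sigma\ge\alpha+\beta\lambda_h$. For the original scheme
$\sigma=\alpha$ the following hold.
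\begin{itemize}
\item[(a)] The scheme is stable for every $\tau$ if and only if
$(1-2\nu)\lambda_h\le1$.
\item[(b)] If $\alpha\le(1-\delta)\beta\lambda_h$ and $h\le h_0$, then
$\tau_*\le Ch^2/(\kappa\beta)$, where $h_0$ and $C$ depend only on
$\delta$, $\Omega$ and the shape regularity. In particular, $\tau=O(h^2)$
is necessary whenever $\nu<0$.
\item[(c)] If $\alpha<\beta\lambda_h$ and
$\|\nabla\phi_h\|\le c_0h^{-1}\|\phi_h\|$ on $W_h$, then
\[
\tau_*\ge\frac{2h^2}{c_0^2\kappa(\beta\lambda_h-\alpha)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
If $\tau\le\tau_*$, then $M$ is a contraction. If $\tau>\tau_*$, then $M$
has an eigenvalue less than $-1$, and $y^0$ can be any element of $H_h$. By
\eqref{crit}, $\tau_*=\infty$ exactly when $B_h\le2\sigma$ on $H_h$. This
proves the first sentence and, by \eqref{poisson}, part (a). For
$\sigma=\alpha$ we have $B_h-2\sigma=\beta S_h^{-1}-\alpha$. Part (b)
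follows by inserting the function $y$ of Lemma \ref{lem-osc} into
\eqref{crit}. Part (c) follows from \eqref{crit} and
$\|y\|_{-1}^2\ge h^2\|y\|^2/(c_0^2\kappa)$.
\end{proof}

\subsection{Convergence analysis for smooth solutions}\label{sec-4.3}

The next theorem imposes no condition on $\tau$ when $\tau_*=\infty$. This
includes the borderline case $(1-2\nu)\lambda_h=1$ of the original scheme.

\begin{theorem}\label{thm-smooth}
Let $0<\eps<1$, $\tau\le(1-\eps)\tau_*$ and $T=t_m$. Whenever the
right-hand side is finite,
\begin{align}\label{smooth}
&\max_{0\le n\le m}\|U(t_n)-U_h^n\|_{\cE}
+\Bigl(\tau\sum_{n=1}^m\kappa\|\nabla(p(t_n)-\pi_h^n)\|^2\Bigr)^{1/2}\\
&\qquad\le C\Bigl[\cD_h(U(0))+\int_0^T\cD_h(U_t)\,dt
+\sqrt\kappa\,\|\nabla(p-R_hp)\|_{L^2(0,T;L^2)}+\tau\Theta\Bigr],\nonumber
\end{align}
where $C$ depends only on $\Lambda$ and $\eps$, and
\[
\Theta:=\sqrt\kappa\,\bigl(\sigma\|\nabla P_hq_t\|_{L^2(0,T;L^2)}
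+\|\nabla p_t\|_{L^2(0,T;L^2)}\bigr).
\]
\end{theorem}

\begin{proof}
Let $e^n:=P_hq(t_n)-q_h^n$, so that $e^0=0$ and
$B_he^n=p^*(t_n)-p_h^n$. Let $\bar p^{\,n}$ be the average of $p$ over
$(t_n,t_{n+1})$. Averaging \eqref{exact} and subtracting \eqref{opform}
gives
\begin{equation}\label{erreq}
(A_h^{-1}+\sigma\tau)d_te^{n+1}+B_he^n=B_hr(t_n)+\xi^n,\qquad
\pi_h^{n+1}-R_h\bar p^{\,n}=A_h^{-1}d_te^{n+1},
\end{equation}
where $\xi^n:=\sigma P_h(q(t_{n+1})-q(t_n))+R_h(p(t_n)-\bar p^{\,n})\in H_h$.
Since
\[
\|\nabla\xi^n\|\le\int_{t_n}^{t_{n+1}}
\bigl(\sigma\|\nabla P_hq_t\|+\|\nabla p_t\|\bigr)dt,
\]
we have $\tau\sum_{n<m}\kappa\|\nabla\xi^n\|^2\le\tau^2\Theta^2$.

Test the first equation in \eqref{erreq} with $2\tau d_te^{n+1}$. Its
left-hand side becomes
\[
|e^{n+1}|_h^2-|e^n|_h^2+2\tau\|d_te^{n+1}\|_{-1}^2
-\tau^2\bigl((B_h-2\sigma)d_te^{n+1},d_te^{n+1}\bigr).
\]
By \eqref{crit} with step $\tau/(1-\eps)$, the last two terms together are
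at least $2\eps\tau\|d_te^{n+1}\|_{-1}^2$. Using
$(\xi,y)\le\sqrt\kappa\|\nabla\xi\|\,\|y\|_{-1}$ we obtain
\[
|e^{n+1}|_h^2-|e^n|_h^2+\eps\tau\|d_te^{n+1}\|_{-1}^2
\le\frac{\tau\kappa}{\eps}\|\nabla\xi^n\|^2+2(B_hr(t_n),e^{n+1}-e^n).
\]
For $l\le m$, summation by parts gives
\[
\Bigl|\sum_{n<l}(B_hr(t_n),e^{n+1}-e^n)\Bigr|
\le\Bigl(|r(0)|_h+2\int_0^T|r_t|_h\,dt\Bigr)\max_{n\le m}|e^n|_h .
\]
Sum the previous inequality over $n<l$, take the maximum over $l$, and use
Lemma \ref{lem-proj}. The result is
\[
\max_{n\le m}|e^n|_h+\Bigl(\tau\sum_{n=1}^m\|d_te^n\|_{-1}^2\Bigr)^{1/2}
\le C\Bigl[\cD_h(U(0))+\int_0^T\cD_h(U_t)\,dt+\tau\Theta\Bigr].
\]
With \eqref{states} and Lemma \ref{lem-proj}, this bounds the first term in
\eqref{smooth}. For the second term, write
\[
p(t_{n+1})-\pi_h^{n+1}=(p(t_{n+1})-\bar p^{\,n})
+(\bar p^{\,n}-R_h\bar p^{\,n})-A_h^{-1}d_te^{n+1}
\]
and note that $\sqrt\kappa\|\nabla A_h^{-1}y\|=\|y\|_{-1}$.
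\end{proof}

\begin{remark}
(a) On a convex domain with a quasi-uniform mesh, $P_h$ is $H^1$-stable and
$\cD_h(U)=O(h^j)$ for $U\in\bH^{j+1}\times H^j\times H^j$, $j=1,2$. So
\eqref{smooth} gives the rate $O(h+\tau)$. The proof bounds the first term
of \eqref{smooth} without the term containing $\nabla(p-R_hp)$, which gives
the rate $O(h^2+\tau)$. The factor $e^{T/2}$ is replaced by $1+\sqrt T$.
Here we use $\bu_t\in L^2(\bH^{j+1})$. The constants in \cite{FH} display
only $\Div\bu_t\in L^2(H^j)$, but the projection estimate applied there
requires the former norm.

(b) The pressure used in \cite{FH} is
$p_h^{n-1}=\pi_h^n-\sigma\tau(d_tP_hq(t_n)-d_te^n)$. If
$\kappa\sigma\tau=O(h^2)$ on a quasi-uniform mesh, the inverse inequality
$\sqrt\kappa\|\nabla y\|\le\kappa c_0^2h^{-2}\|y\|_{-1}$ shows that it also
satisfies \eqref{smooth}. For larger steps our gradient estimates concern
$\pi_h^n$ only.
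\end{remark}

\subsection{Convergence of arbitrary order for finite energy data}
\label{sec-4.4}

We now assume that, for some $0<\eps\le1$ and $b>0$,
\begin{equation}\label{margin}
\theta(\tau)\le2-\eps,\qquad\sigma\le b\alpha .
\end{equation}
This condition persists when $\tau$ is decreased. By \eqref{theta}, it
holds for every $\tau$ and every material if
$\sigma=\alpha+\beta\lambda_h$ or $\sigma=\alpha+\beta\Lambda$, with
$\eps=1$ and $b=1+3\Lambda$. For $\sigma=\alpha$ it holds for every $\tau$
if $(1-2\nu)\lambda_h\le1-\eps$. It also holds, with $\eps=1$, under the
constraint $\tau<\beta_0^2h^2/(8\kappa\beta c_0^2)$ of \cite{FH}.

In this subsection the norm of an operator is taken on the
complexification of $(H_h,|\cdot|_h)$. Fix $t>0$. For $\tau=t/n$ define
\[
\Phi_1(n):=M^n-I,\quad\ \Phi_2(n):=t^{-1}(M^n-I)X,\quad\
\Phi_3(n):=(tX)^{1/2}\,\frac{M^n-M^{n-1}}{\tau}.
\]

\begin{lemma}\label{lem-exp}
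There are operators $E_{l,j}$ independent of $n$, and a constant $C$
depending only on $\eps$ and $b$, such that
\begin{equation}\label{expansion}
\Bigl\|\Phi_l(n)-\sum_{j=0}^{k-1}n^{-j}E_{l,j}\Bigr\|\le C^{k+1}k!\,n^{-k},
\qquad l=1,2,3,
\end{equation}
for all $k\ge0$ and all $n\ge1$ for which $\tau=t/n$ satisfies
\eqref{margin}. With $E(t)=e^{-tL_h}$, the leading terms are
\[
E_{1,0}=E(t)-I,\qquad E_{2,0}=t^{-1}(E(t)-I)X,\qquad
E_{3,0}=(tX)^{1/2}E'(t).
\]
\end{lemma}

\begin{proof}
Replacing $X$ by $X/t$, we may assume $t=1$ and $\tau=1/n$. The spectrum
of $M$ lies in $[-1+\eps,1)$, and $\|Y\|\le b$. From
$(I-M)(X+\tau Y)=\tau I$ and $X\le X+\tau Y$ we get
\begin{equation}\label{crude}
\|(I-M)X\|\le(1+2b)\tau,\qquad\|X^{1/2}(I-M)\|\le\sqrt{2\tau}.
\end{equation}

{\em Step 1: the symbol.} Let
\[
Z(\zeta):=(I-M)(\zeta-M)^{-1}=\bigl[I+(\zeta-1)(\tau^{-1}X+Y)\bigr]^{-1}.
\]
Put $\varphi(w)=(e^w-1)/w$ and
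\[
N(z,w):=I+\varphi(w)zX+(e^w-1)Y,
\]
so that $Z(e^{\tau z})=N(z,\tau z)^{-1}$. We treat $z$ and $w$ as
independent variables. Let $|\arg z|\le3\pi/4$. Then
$|1+zx|\ge\max\{1,|z|x\}/\sqrt2$ for $x>0$, and hence
$\|X^a(I+zX)^{-1}\|\le\sqrt2\,|z|^{-a}$ for $0\le a\le1$. The product of
$N(z,w)-(I+zX)$ and $(I+zX)^{-1}$, in either order, therefore has norm at
most
\[
\sqrt2\,\bigl(|\varphi(w)-1|+b|e^w-1|\bigr).
\]
Choose $w_0\in(0,\eps/2]$, depending only on $\eps$ and $b$, so that this
is at most $1/2$ for $|w|\le2w_0$. A Neumann series shows that
$N(z,w)^{-1}$ is holomorphic in $w$ on this disk, with
\begin{equation}\label{symbol}
\|X^aN(z,w)^{-1}\|+\|N(z,w)^{-1}X^a\|\le4\sqrt2\,|z|^{-a},\qquad0\le a\le1 .
\end{equation}
Let $\Gamma$ consist of the arc $\{|z|=1,\ |\arg z|\le3\pi/4\}$ and the
rays $\{|z|\ge1,\ \arg z=\pm3\pi/4\}$, oriented from the lower half-plane
to the upper one. By \eqref{symbol}, the functions
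\[
F_1:=-\frac{e^w}{z\varphi(w)}N^{-1},\qquad F_2:=F_1X,\qquad
F_3:=-X^{1/2}N^{-1}
\]
are bounded by $C$ for $z\in\Gamma$ and $|w|\le2w_0$.

{\em Step 2: the contour.} For a closed curve winding once around
$[-1+\eps,1]$, Cauchy's formula gives
\[
M^n-I=\frac{-1}{2\pi\ii}\oint\frac{\zeta^nZ(\zeta)}{\zeta-1}\,d\zeta,\qquad
M^n-M^{n-1}=\frac{-1}{2\pi\ii}\oint\zeta^{n-1}Z(\zeta)\,d\zeta .
\]
Suppose $nw_0\ge1$, and let $\Gamma_n:=\Gamma\cap\{|z|\le nw_0\}$. We take
the image of $\Gamma_n$ under $\zeta=e^{z/n}$ and close it with the arc
\[
\Gamma':=\{e^{-c+\ii\vartheta}:c\le\vartheta\le2\pi-c\},\qquad c:=w_0/\sqrt2 .
\]
This curve crosses the real axis only at $e^{1/n}>1$ and at
$-e^{-c}\le-1+\eps/2$, and it winds once around $[-1+\eps,1]$. The distance
from $\Gamma'$ to that interval is positive and depends only on $\eps$ and
$w_0$. So by \eqref{crude}, $\Gamma'$ contributes at most
$C\sqrt n\,e^{-cn}$ to $\Phi_l(n)$. Changing variables on the rest of the
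curve gives
\begin{equation}\label{contour}
\Bigl\|\Phi_l(n)-\frac1{2\pi\ii}\int_{\Gamma_n}e^zF_l(z,z/n)\,dz\Bigr\|
\le Ce^{-cn/2}\le C\,k!\,\Bigl(\frac2{cn}\Bigr)^k .
\end{equation}

{\em Step 3: the expansion.} Write $F_l(z,w)=\sum_jw^jF_{l,j}(z)$. Cauchy's
estimates give $\|F_{l,j}(z)\|\le C(2w_0)^{-j}$ on $\Gamma$. Define
\[
E_{l,j}:=\frac1{2\pi\ii}\int_\Gamma e^zz^jF_{l,j}(z)\,dz .
\]
Since $\int_\Gamma|e^z|\,|z|^j\,|dz|\le C^{j+1}j!$, we have
$\|E_{l,j}\|\le C^{j+1}j!$. The stated values of $E_{l,0}$ follow from
$N(z,0)=I+zX$ and the residue theorem.

Put $w=z/n$. On $\Gamma_n$ we have $|w|\le w_0$, and the tail
$\sum_{j\ge k}w^jF_{l,j}$ has norm at most $2C(|w|/w_0)^k$. On
$\Gamma\setminus\Gamma_n$ we have $|w|>w_0$, and the polynomial
$\sum_{j<k}w^jF_{l,j}$ obeys the same bound. Hence the integral in
\eqref{contour} differs from $\sum_{j<k}n^{-j}E_{l,j}$ by at most
\[
C(nw_0)^{-k}\int_\Gamma|e^z|\,|z|^k\,|dz|\le C^{k+1}k!\,n^{-k}.
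\]
This proves \eqref{expansion} when $nw_0\ge1$. If $nw_0<1$, then
$\|\Phi_l(n)\|\le C$ by \eqref{crude}. The left-hand side of
\eqref{expansion} is then at most $C^{k+1}k!\le C^{k+1}k!\,(nw_0)^{-k}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Assume \eqref{margin}. There is a constant $C$, depending only on
$\Lambda$, $\eps$ and $b$, such that for all data and all $n,k\ge1$,
\begin{align}\label{main}
\|U(t_n)-U_h^{n,k}\|_{\cE}
&+\sqrt{\kappa t_n}\,\|\nabla(R_hp(t_n)-\pi_h^{n,k})\|\\
&\le C\cA_h(t_n)+\Bigl(\frac{C\tau}{t_n}\Bigr)^k\cN,\nonumber
\end{align}
and $\cA_h(t_n)\le2\cD_h(U_\infty)+C\eta_h\cN/t_n$. If
$q_t(0)\in L^2(\Omega)$, then also
\begin{equation}\label{uniform}
\sup_{n\ge0}\|U(t_n)-U_h^n\|_{\cE}
\le C\bigl[\cD_h(U_\infty)+(\eta_h+\tau)\,\alpha^{1/2}\|q_t(0)\|\bigr].
\end{equation}
For $\sigma=\alpha+\beta\lambda_h$ these estimates hold for all $\tau>0$
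and all $K,G,\kappa>0$, with $C$ depending only on $\Lambda$.
\end{theorem}

\begin{proof}
Take $t=t_n$ and apply \eqref{expansion} with $n,2n,\dots,kn$. By
\eqref{weights}, the terms of orders $1,\dots,k-1$ cancel, and
\begin{equation}\label{cancel}
\Bigl\|\sum_{j=1}^kc_j\Phi_l(jn)-E_{l,0}\Bigr\|
\le\frac{2^k}{k!}\,C^{k+1}k!\,n^{-k}\le\Bigl(\frac{C'}{n}\Bigr)^k .
\end{equation}
Since $\sum_jc_j=1$, the triple $U_h^{n,k}$ is a discrete state. Apply
\eqref{cancel} to $y^0=y_h(0)$. The case $l=1$, with \eqref{states} and
\eqref{semisol}, gives
\[
\|U_h(t_n)-U_h^{n,k}\|_{\cE}\le(C/n)^k\cN .
\]
We have $\sqrt\kappa\|\nabla A_h^{-1}y\|=|X^{1/2}y|_h$. So the case $l=3$,
with the pressure formulas in \eqref{semisol} and \eqref{opform}, gives
\[
\sqrt{\kappa t_n}\,\|\nabla(p_h(t_n)-\pi_h^{n,k})\|\le(C/n)^k\cN .
\]
Now \eqref{main} follows from Theorem \ref{thm-semi}. The bound for $\cA_h$
is \eqref{Abound}.

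Suppose $q_t(0)\in L^2(\Omega)$. Since $B_hy^0=p^*(0)-p_\infty$, equation
\eqref{exact} at $t=0$ gives $y^0=r(0)-XP_hq_t(0)$. By \eqref{cancel} with
$k=1$ and $l=1,2$,
\[
|y^n-y_h(t_n)|_h\le C|r(0)|_h+C\tau|P_hq_t(0)|_h .
\]
Also $|r(0)|_h\le C\cD_h(U(0))\le C(\cD_h(U_\infty)+\eta_h|q_t(0)|)$.
Combining this with \eqref{states}, Theorem \ref{thm-semi} and
\eqref{Abound} proves \eqref{uniform} for $n\ge1$. The case $n=0$ is Lemma
\ref{lem-proj}.
\end{proof}

\begin{remark}
(a) The condition $\theta\le2-\eps$ cannot be dropped from the temporal
estimate, even for $k=1$. Suppose $\|M^n-E(t_n)\|\le C_0/n$ for all $n$.
Then $\|M^{n+1}-M^n\|\le(2C_0+1)/n$. If $\theta>1$, this implies
$(\theta-1)^n\le(2C_0+1)/n$. Taking $n=\lceil4C_0+2\rceil$ gives
$\theta\le1+2^{-1/n}$.

(b) To compute the solution at a given time $t$ with temporal error at
most $\delta\cN$, one may take $n=\lceil2C\rceil$ and
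$k=\lceil\log_2(1/\delta)\rceil$. This uses $O(\log^2(1/\delta))$ Stokes
and diffusion solves, independently of $t$, $h$ and the material. The
count assumes exact solves; solver errors are amplified by
$\sum_j|c_j|\le(2e)^k$.
\end{remark}

The temporal estimate extends to time-dependent loads, if Step 1 uses
$\bbf(t_n)$.

\begin{theorem}\label{thm-load}
Assume \eqref{margin}. Suppose that
$\bbf(t)=\int_\R e^{\ii\omega t}\widehat\bbf(\omega)\,d\omega$ on
$[0,t_n]$, and that
$m_j:=\alpha^{-1/2}\int_\R|\omega|^j\|\widehat\bbf(\omega)\|_*\,d\omega$ is
finite for $0\le j\le k$. Then, with $C$ depending only on $\Lambda$,
$\eps$ and $b$,
\[
\|U_h(t_n)-U_h^{n,k}\|_{\cE}\le\Bigl(\frac{C\tau}{t_n}\Bigr)^k
\Bigl(\alpha^{1/2}\|q_0\|+\sum_{j=0}^k\frac{t_n^jm_j}{j!}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $y$ and $\psi$ now be the mean-free parts of $q_h$ and of
$-B_h^{-1}g_h$. Then $\psi$ depends linearly on $\bbf$, and
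$|\psi|_h\le C\alpha^{-1/2}\|\bbf\|_*$. The semi-discrete and fully
discrete equations are
\[
Xy_t+y=\psi,\qquad(X+\tau Y)d_ty^{n+1}+y^n=\psi(t_n).
\]
On the unit circle $\|Z(\zeta)\|\le2/\eps$. A particular solution of the
recursion is given by the values at $t_n$ of
\[
v(t):=\int_\R e^{\ii\omega t}Z(e^{\ii\omega\tau})\widehat\psi(\omega)\,d\omega .
\]
Hence $y^n=v(t_n)+M^n(y^0-v(0))$.

Expand $N(\ii\omega,w)^{-1}$ in powers of $w$ and put $w=\ii\omega\tau$.
The Taylor polynomial of degree $k-1$ differs from $Z(e^{\ii\omega\tau})$
by at most $C^{k+1}|\omega\tau|^k$. For $|w|\le w_0$ this follows from
\eqref{symbol}; for $|w|>w_0$ each of the two terms obeys this bound.
Therefore $v=\sum_{j=0}^k\tau^jv_j$ with $|v_j(t)|_h\le C^{j+1}m_j$, where
only $v_k$ depends on $\tau$, and $Xv_{0,t}+v_0=\psi$.

Fix $t=t_n$. Expand $M^ny^0$ to order $k$, and $\tau^jM^nv_j(0)$ to order
$k-j$, by Lemma \ref{lem-exp}. This expresses $y^n$ as a polynomial in
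$1/n$ of degree less than $k$, plus a remainder of norm at most
\[
C^{k+1}n^{-k}\Bigl(k!\,|y^0|_h+\sum_{j=0}^k(k-j)!\,t^jm_j\Bigr).
\]
The constant term is $v_0(t)+E(t)(y^0-v_0(0))=y(t)$. The claim follows from
\eqref{weights}, \eqref{states} and $(k-j)!/k!\le1/j!$.
\end{proof}

\section{Explicit thresholds and rates}\label{sec-5}

The results above involve the mesh through $\lambda_h$ and through the
projection errors. We bound the former for rectangular grids and the latter
for graded meshes.

\subsection{Rectangular grids}\label{sec-5.1}

\begin{theorem}\label{thm-box}
Let $\Omega$ be a rectangle or a box, with a grid that is uniform in each
coordinate direction. For the $Q_2$--$Q_1$ element,
\[
\lambda_h\le1+\frac{5(d-1)}{16d},
\]
that is, $\lambda_h\le37/32$ for $d=2$ and $\lambda_h\le29/24$ for $d=3$.
Hence the original scheme is stable and satisfies \eqref{smooth} for every
$\tau$ if $\nu\ge5/74$ $(d=2)$ or $\nu\ge5/58$ $(d=3)$. If the inequality
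for $\nu$ is strict, Theorem \ref{thm-main} also applies for every $\tau$.
With $\sigma=\alpha+\beta$ it applies for every $\tau$ and every material.
\end{theorem}

\begin{proof}
Consider first an interval $(0,\ell)$ divided into $J$ equal cells. For
$0\le m\le J$ let $\phi_m$ be the piecewise linear interpolant of
$\cos(m\pi x/\ell)$. For $m\ge1$ let $\Psi_m(x)=\int_0^x\phi_m$ and
$\vartheta=m\pi/J$. The Fourier transform of the hat function gives
\[
\phi_m(x)=4\sin^2(\vartheta/2)\sum_{j\in\mathbb Z}
\frac{\cos((m+2Jj)\pi x/\ell)}{(\vartheta+2\pi j)^2},\qquad m\ge1.
\]
Different values of $m$ involve disjoint frequencies. So each of the
families $\{\phi_m\}$, $\{\phi_m'\}$ and $\{\Psi_m\}$ is orthogonal. Put
$\Sigma_l=\sum_j(\vartheta+2\pi j)^{-l}$ and $s=\sin^2(\vartheta/2)$.
Differentiating the identity $\Sigma_2=1/(4s)$ gives
\[
\Sigma_4=\frac{1-2s/3}{(4s)^2},\qquad\Sigma_6=\frac{1-s+2s^2/15}{(4s)^3}.
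\]
Consequently
\begin{equation}\label{oned}
\frac{\|\phi_m'\|^2\|\Psi_m\|^2}{\|\phi_m\|^4}
=\frac{\Sigma_2\Sigma_6}{\Sigma_4^2}
=\frac{1-s+2s^2/15}{(1-2s/3)^2}\le\frac{21}{16},
\end{equation}
because $21(1-2s/3)^2-16(1-s+2s^2/15)=5(1-6s/5)^2$. For $m=J$ each
frequency occurs twice, which does not change the ratio.

For a multi-index $m\ne0$ let $\phi=\prod_i\phi_{m_i}(x_i)$. These
functions form an orthogonal basis of $H_h$. Set
\[
a_i=\frac{\|\phi_{m_i}'\|^2}{\|\phi_{m_i}\|^2},\qquad
b_i=\frac{\|\phi_{m_i}\|^2}{\|\Psi_{m_i}\|^2},\qquad
\omega_i=\frac{b_i}{\sum_jb_j},
\]
with $a_i=b_i=0$ if $m_i=0$. By \eqref{oned}, $a_i\le\frac{21}{16}b_i$. The
field with components
$v_i=\omega_i\Psi_{m_i}(x_i)\prod_{j\ne i}\phi_{m_j}(x_j)$, taken to be
zero if $m_i=0$, belongs to $\bV_h$. It satisfies $\Div\bv=\phi$ and
\[
\frac{\|\nabla\bv\|^2}{\|\phi\|^2}
=\sum_{i:\,m_i\ne0}\omega_i^2\Bigl(1+\sum_{j\ne i}\frac{a_j}{b_i}\Bigr)
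\le\sum_i\omega_i^2+\frac{21}{16}\Bigl(1-\sum_i\omega_i^2\Bigr)
\le1+\frac5{16}\Bigl(1-\frac1d\Bigr).
\]
The gradients of the fields belonging to different $m$ are orthogonal.
Hence every $\phi\in H_h$ is the divergence of a field in $\bV_h$ with the
same bound, which proves the estimate for $\lambda_h$. The other claims
follow from \eqref{theta} and Theorems \ref{thm-stab}, \ref{thm-smooth} and
\ref{thm-main}.
\end{proof}

\begin{remark}
For the PNIPA gel used in \cite{FH}, $\nu=0.43$. The original scheme is
then unconditionally stable on a given mesh exactly when
$\lambda_h\le50/7$. We have no explicit value of $\lambda_h$ for general
triangulations. It is the largest eigenvalue of $S_h^{-1}$ and depends only
on the mesh, so it can be computed once with the Stokes solver.
\end{remark}

\subsection{Graded meshes on a polygon}\label{sec-5.2}

Let $d=2$, and let $\varrho(x)$ be the distance from $x$ to the nearest
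corner of $\Omega$. We consider shape-regular triangulations with
\begin{equation}\label{graded}
h_K\le Ch\max_K\varrho^{1-\gamma}
\end{equation}
for each triangle $K$ of diameter $h_K$, where $0<\gamma<1$ is fixed. Such
meshes exist with $O(h^{-2})$ triangles \cite{BKP}. In this subsection
constants may also depend on $\Omega$, the mesh family and the material.

\begin{theorem}\label{thm-graded}
There is $\gamma_0(\Omega)>0$ with the following property. Assume
\eqref{margin} and \eqref{graded} with $\gamma\le\gamma_0$. Let $\bbf$ be
time-independent and of class $C^2$ on each closed edge of $\Omega$, and
let $\bu_0\in\bH^1(\Omega)$ be arbitrary. Then for all $n,k\ge1$,
\begin{align*}
\|U(t_n)-U_h^{n,k}\|_{\cE}&\le\mathcal R:=
Ch^2\bigl(\|\bbf\|_{C^2}+\cN+t_n^{-1}\cN\bigr)+(C\tau/t_n)^k\cN,\\
\|\nabla(p(t_n)-\pi_h^{n,k})\|&\le Ch\,t_n^{-1}\cN
+(\kappa t_n)^{-1/2}\mathcal R .
\end{align*}
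\end{theorem}

\begin{proof}
Let $U$ be any solution of \eqref{stokes} with $p$ in the domain of the
Neumann Laplacian, and put $\cZ=\|p\|+\|\Delta p\|+\|\bbf\|_{C^2}$. We show
that
\begin{equation}\label{approx}
\cD_h(U)\le Ch^2\cZ,\qquad\|\nabla(p-R_hp)\|\le Ch\|\Delta p\|.
\end{equation}
Applied to $U[y]$, with zero load, this gives $\eta_h\le Ch^2$. Applied to
$U_\infty$ it gives $\cD_h(U_\infty)\le Ch^2(\cN+\|\bbf\|_{C^2})$. The
theorem then follows from Theorem \ref{thm-main} and \eqref{smoothing}.

Take $s$ from Lemma \ref{lem-shift} with $\mu_0=0$, and let $\gamma_0=s/2$.
By \eqref{shift}, $\|\nabla p\|_{H^s}\le C\|\Delta p\|$ and
$\|\nabla\bw_{\bbf}\|_{H^s}\le C\cZ$. Eliminating $q$ from \eqref{reduce}
gives $(S+\beta/\alpha)\tp=(\beta/\alpha)p-\Div\bw_{\bbf}$. So
$\|\nabla\bu\|_{H^s}\le C\cZ$ by Lemma \ref{lem-shift}.

The displacement solves $\beta\Delta\bu+\alpha\nabla\Div\bu=\nabla p$, with
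conormal derivative $p\bn+\bbf$. We use local regularity for the Neumann
problem of a coercive system \cite[Theorems 4.16 and 4.18]{McL}. Away from
the corners, the $H^{m+2}$ norm of a solution on a subdomain is bounded by
three norms on a larger subdomain: the $H^1$ norm of the solution, the
$H^m$ norm of the right-hand side, and the $H^{m+1/2}$ norm of the conormal
derivative. Apply this to $p$ and to $\bu$, after subtracting local means,
on rescaled dyadic annular sectors around each corner. Summing, and using
Hardy's inequality $\|\varrho^{-s}\phi\|\le C\|\phi\|_{H^s}$
\cite[Theorem 1.4.4.4]{Gr}, we get
\begin{align*}
\|\varrho^{1-s}\nabla^2p\|
&\le C\bigl(\|\varrho^{-s}\nabla p\|+\|\Delta p\|\bigr)\le C\|\Delta p\|,\\
\sum_{j=0}^2\|\varrho^{j-s}\nabla^{j+1}\bu\|
&\le C\Bigl(\|\varrho^{-s}\nabla\bu\|
+\sum_{j=0}^2\|\varrho^{j-s}\nabla^jp\|+\|\bbf\|_{C^2}\Bigr)\le C\cZ .
\end{align*}
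Sobolev's inequality on the same sectors gives
$|q(x)|\le C\varrho(x)^{s-1}\cZ$.

Let $I_h$ denote Lagrange interpolation, with $I_hq$ set to zero at the
corners. On a triangle that touches no corner, $\varrho$ is comparable to
its maximum. So $h_K^2\le Ch^2\varrho^{2-s}$ and $h_K\le Ch\varrho^{1-s}$
there. On the union of these triangles, the usual interpolation estimates
give
\begin{equation}\label{interp}
\|\nabla(\bu-I_h\bu)\|+\|q-I_hq\|\le Ch^2\cZ,\qquad
\|\nabla(p-I_hp)\|\le Ch\|\Delta p\|.
\end{equation}
The number of triangles touching a corner is bounded, and on them
$h_K^s\le Ch^{s/\gamma}\le Ch^2$. There we use the $H^{1+s}$ interpolation
estimate for $\bu$ and $p$, together with
$\|q\|_{L^2(K)}+\|I_hq\|_{L^2(K)}\le Ch_K^s\cZ$. Thus \eqref{interp} holds
on all of $\Omega$. Its second bound and the Aubin--Nitsche argument give
$\|p-R_hp\|\le Ch^2\|\Delta p\|$. Since $\tp=p-\alpha q$, \eqref{approx}
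follows.
\end{proof}

\begin{remark}
Theorem \ref{thm-graded} allows reentrant corners and assumes nothing about
the solution. For $d=3$, Theorem \ref{thm-main} holds as stated, but we
have not estimated $\eta_h$ in powers of $h$.
\end{remark}

\end{document}
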